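\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\1{{\mathbf 1}}
\newcommand\cA{{\mathcal A}}
\newcommand\BB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\e{\varepsilon}
\newcommand\om{\omega}
\newcommand\La{\Lambda}
\newcommand\G{\Gamma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Exponential convergence for a random double-well functional]
{Exponential convergence to the unique minimizer of a random double-well functional in dimension 1 and 2}
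\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the gradient functional of phase transitions with a double-well potential and an independent, identically distributed, bounded random field. Dirr and Orlandi proved that for $d\le2$ the infinite volume minimizer is unique if the law of the field is symmetric and absolutely continuous. We prove that finite volume minimizers converge to it exponentially fast, uniformly in the boundary conditions and at every strength of the disorder, and that no faster convergence is possible. Both uniqueness and the rate hold for every non-degenerate bounded law, atoms included, and without any symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Impurities in a material with two phases favour one phase at some places and the other phase elsewhere. On a mesoscopic scale such a material is described by a scalar order parameter $u$ and the energy
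\begin{equation}\label{intro}
\int\big(|\nabla u(x)|^2+W(u(x))-\theta g(x,\om)u(x)\big)\,dx .
\end{equation}
Here $W$ is a double-well potential, $g$ is a random field with unit correlation length, and $\theta$ is the strength of the disorder. If $\theta=0$, a boundary condition selects the phase in an arbitrarily large sample. We ask how far its influence reaches when $\theta>0$.

By the argument of Imry and Ma \cite{IM}, changing the phase in a cube of side $L$ costs $L^{d-1}$, while the random term fluctuates by $\theta L^{d/2}$. So $d=2$ is the marginal dimension. Aizenman and Wehr \cite{AW} proved that in lattice systems the disorder prevails for $d\le2$. Dirr and Orlandi \cite{DO} carried this over to \eqref{intro}: for $d\le2$ the finite volume minimizers converge almost surely to a unique limit. They treated a nonlocal version in \cite{DO2}. The proof in \cite{DO} rests on the ergodic theorem and gives no rate. It needs a symmetric, absolutely continuous law, and its authors point out that it does not cover atoms.

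For the planar nearest-neighbour Ising model in a Gaussian field, rates were obtained by Chatterjee \cite{C} and by Aizenman and Peled \cite{AP}. Exponential decay was then proved by Ding and Xia \cite{DX} and by Aizenman, Harel and Peled \cite{AHP}. For general planar lattice systems with Gaussian disorder, Dario, Harel and Peled \cite{DHP} bound the boundary effect on spatial averages by an inverse power of $\log\log L$.

The proofs in \cite{DX,AHP} study the set on which the two extremal states disagree, and they use that the spins take two values. For example, a circuit of disagreement reproduces the extremal boundary conditions. For \eqref{intro} the two extremal minimizers disagree everywhere, by the strong maximum principle, and their difference can have any size.

We show that nevertheless, for $d\le2$, every $\theta>0$ and every non-degenerate bounded law, there is a unique infinite volume minimizer $u^*$, and
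$$
\E\Big[\sup_u\|u-u^*\|_{L^\infty((-n,n)^d)}\Big]\le Ce^{-cn}.
$$
The supremum is over all minimizers in $(-2n,2n)^d$ that obey the natural $L^\infty$ bound.

The proof for $d=2$ has two parts. Let $\Phi$ be the difference of the minimal energies for the two extremal boundary conditions in a box of size $L$, and let $m(L)$ be the mean effect on $\Phi$ of the field at the central site.

In the first part we prove that $m$ decays faster than any power. Suppose it does not. A variance decomposition then shows that, at suitable smaller scales, $\Phi$ responds linearly to an increase of the field, even conditionally on the local field. On the other hand, with positive probability a small increase of the field pushes the lower minimizer above the original upper one along a long curve. Along such a curve the two states can be glued together at a cost bounded by the response of $\Phi$. Using such curves on many scales we build a circuit whose cost is much smaller than $Lm(L)$. This is incompatible with the fluctuations of $\Phi$.

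In the second part we use that, once $m$ is this small, raising the field at one site overcomes the boundary condition in a neighbourhood of radius $K\gg\log L$. We raise one site in each $K$-box along a random curve. If the curve is unpredictable enough, this hardly changes the law of the field. A percolation argument then gives exponential decay.

Several ideas come from earlier work. The comparison of the fluctuations of $\Phi$ with a surface tension is that of \cite{AW,AP}. Perturbations of the field of order $1/L$, and the observation that a change caused from afar extends along a path, appear in \cite{DX}. The reduction to Bernoulli variables is from \cite{AGKW}. Unpredictable paths are due to Benjamini, Pemantle and Peres \cite{BPP}, and ours is a variant of the path of H\"aggstr\"om and Mossel \cite{HM}. That a weak signal along such a path cannot be detected was shown by Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ}. The final exploration is modelled on disagreement percolation \cite{BM}, applied here to the field rather than to the spins.

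\section{Notations and Results}

\subsection{The functional}
Throughout, $d\in\{1,2\}$ and $\theta>0$. Let $g(z,\om)$, $z\in\Z^d$, be independent and identically distributed, with
\begin{equation}\label{law}
|g(z)|\le1,\qquad g(z)\ \text{not almost surely constant.}
\end{equation}
On the potential we require only the following.

\medskip\noindent
{\bf Assumption (H)} $W\in C^1(\R)$, $W'$ is locally Lipschitz, and there is $M>0$ such that $W'(s)>\theta$ for $s>M$ and $W'(s)<-\theta$ for $s<-M$.
\medskip

This holds for the potentials of \cite{DO}, with $M=1+C_0\theta$ in the notation used there, and for $W(s)=(1-s^2)^2$. Let $\lambda_0$ be the Lipschitz constant of $W'$ on $[-M,M]$.

Set $Q(z)=z+[0,1)^d$ and $\La_n=(-n,n)^d$ for $n\in\N$. Distances, and the norm $|\cdot|$ of a point, refer to the maximum norm. A \emph{region} is a bounded open set with Lipschitz boundary whose closure is a union of closed cells $\overline{Q(z)}$. We say that a site $z$ belongs to a region if the interior of $Q(z)$ is contained in it. A \emph{field} is a map $h:\Z^d\to[-\theta,\theta]$, identified with the function equal to $h(z)$ on $Q(z)$. For a region $U$ put
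$$
G(u,h,U)=\int_U\big(|\nabla u|^2+W(u)-hu\big)\,dx .
$$
We omit $U$ when it is clear. The random functional corresponds to $h=\theta g(\cdot,\om)$. The letters $c,C$ denote positive constants that depend only on $W$, $M$, $\theta$ and the law of $g$.

\subsection{Minimizers}
By (H), truncation at $\pm M$ strictly lowers the energy of any function that it changes.

\begin{defin}
A \emph{minimizer in $U$} for the field $h$ is a function $u\in H^1(U)$ with $|u|\le M$ and $G(u,h,U)\le G(u+\varphi,h,U)$ for all $\varphi\in H^1_0(U)$. A function in $H^1_{\rm loc}(\R^d)\cap L^\infty(\R^d)$ is an \emph{infinite volume minimizer} if no compactly supported perturbation lowers its energy.
\end{defin}

Minimizers in $U$ include those for arbitrary Dirichlet data in $[-M,M]$, and the minimizers over all of $H^1(U)$ considered in \cite{DO}.

\begin{thm}\label{main}
Let $d\le2$ and $\theta>0$, and assume \eqref{law} and {\rm(H)}. There is a random Lipschitz function $u^*$ on $\R^d$, with $|u^*|\le M$ and covariant under the translations of $\Z^d$, that has the following properties.
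\begin{enumerate}[\rm(i)]
\item Let $\delta_n(\om)=\sup\|u-u^*(\cdot,\om)\|_{L^\infty(\La_n)}$, the supremum being over all minimizers $u$ in $\La_{2n}$. For all $n\ge1$,
$$
\E[\delta_n]\le Ce^{-cn},\qquad\text{and}\qquad \delta_n(\om)\ge Me^{-Cn}\ \text{ for every }\om .
$$
In particular, almost surely $\delta_n\le e^{-cn/2}$ for all large $n$.
\item Almost surely, $u^*$ is the only infinite volume minimizer.
\item $|\Cov(u^*(x),u^*(y))|\le Ce^{-c|x-y|}$ for all $x,y\in\R^d$.
\item Almost surely $|\La_n|^{-1}\min_{H^1(\La_n)}G(\cdot,\theta g,\La_n)\to\E[G(u^*,\theta g,(0,1)^d)]$.
\item If $W$ is even and the law of $g$ is symmetric, then $\E[u^*(x)]=0$ for all $x$.
\end{enumerate}
\end{thm}

\begin{rem}
The theorem covers $g(z)=\pm1$, and $g$ need not be centred. It is the exponential order in $n$ that is optimal. The proof gives no useful information on how $c$ depends on $\theta$ as $\theta\to0$.
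\end{rem}

\section{Finite volume minimizers}

This section is deterministic. A minimizer solves $2\Delta u=W'(u)-h$, so it satisfies uniform interior $C^{1,1/2}$ bounds. For all $u,u'\in H^1(U)$ bounded by $M$,
\begin{equation}\label{lattice}
G(u\wedge u',h)+G(u\vee u',h')=G(u,h)+G(u',h')-\int_U(h'-h)(u-u')_+ .
\end{equation}

Let $\cA_U^\pm$ be the set of continuous $u\in H^1_{\rm loc}(\R^d)$ with $|u|\le M$ and $u=\pm M$ outside $U$. Put
$$
E_U^\pm(h)=\min_{\cA_U^\pm}G(\cdot,h,U),\qquad \Phi_U(h)=E_U^-(h)-E_U^+(h).
$$
The minima exist by the direct method and continuity up to the boundary. By \eqref{lattice} the minimizers in $\cA^\pm_U$ form a lattice, and this lattice is compact in $L^1(U)$. Hence there are a largest minimizer $v_U^+(h)\in\cA_U^+$ and a smallest minimizer $v_U^-(h)\in\cA_U^-$. They are semicontinuous, and so measurable, in $h$. We write $w_U=v_U^+-v_U^-$.

The next two lemmas are standard; compare \cite[Section 3]{DO}.

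\begin{lem}\label{order}
Every minimizer $u$ in $U$ for $h$ satisfies $v_U^-(h)\le u\le v_U^+(h)$. Both $v_U^\pm$ are nondecreasing in $h$. If $U'\subset U$, then $v_{U'}^-\le v_U^-\le v_U^+\le v_{U'}^+$. Finally,
\begin{equation}\label{envelope}
\Phi_U(h')-\Phi_U(h)=\int_0^1\!\!\int_U(h'-h)\,w_U\big(h+s(h'-h)\big)\,dx\,ds .
\end{equation}
In particular $\Phi_U$ is nondecreasing, and its increments decrease when $U$ grows, provided $h'-h\ge0$ is supported in the smaller region.
\end{lem}

\begin{proof}
Let $u$ be a minimizer for $h$, let $h\le h'$, and put $v=v_U^+(h')$. Then $u\wedge v$ has the trace of $u$, and $u\vee v$ has trace $M$. By \eqref{lattice}, $u\vee v$ is a minimizer for $h'$, so $u\le v$. This and the symmetric statement give all the inequalities.

The function $s\mapsto E_U^\pm(h+s(h'-h))$ is a minimum of affine functions with bounded slopes. Wherever it is differentiable, its derivative is $-\int(h'-h)v_U^\pm$. This gives \eqref{envelope}.
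\end{proof}

\begin{lem}\label{local}
Let $u,u'$ be minimizers in a box $U$ for the fields $h,h'$.
\begin{enumerate}[\rm(i)]
\item If $h=h'$, $u\le u'$, $K\ge2$ and $z+\La_{2K}\subset U$, then $\|u'-u\|_{C^1(z+\La_K)}\le e^{CK}\inf_{z+\La_K}(u'-u)$.
\item If $h\le h'$, $u\le u'$, $K\ge2$ and $z+\La_{2K}\subset U$, then $u'-u\ge e^{-CK}(h'(z)-h(z))$ on $z+\La_K$.
\item If $O$ is a connected component of $\{u>u'\}$ with $\overline O\subset U$, then $h>h'$ on a subset of $O$ of positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $w=u'-u$ solves $-2\Delta w+Vw=h'-h$ with $|V|\le\lambda_0$. Part (i) follows from Harnack's inequality along chains of $O(K)$ balls of fixed radius, together with the interior gradient estimate.

In (ii) we have $(-2\Delta+\lambda_0)w\ge(h'(z)-h(z))\1_{Q(z)}$. By comparison, $w\ge c(h'(z)-h(z))$ on the middle half of $Q(z)$. Now apply the weak Harnack inequality \cite[Theorem 8.18]{GT} along a chain of balls.

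For (iii), suppose that $h\le h'$ almost everywhere on $O$. Exchanging $u$ and $u'$ on $O$ preserves the traces and does not increase the sum of the energies. So the function $\tilde u$ equal to $u'$ on $O$ and to $u$ elsewhere is a minimizer for $h$. Then $u-\tilde u\ge0$ vanishes near $\partial U$ and is positive on $O$. This contradicts the strong maximum principle.
\end{proof}

We now define the energy needed to bring the two extremal states into contact on a given set.

\begin{defin}
For compact $\G\subset U$, the \emph{contact cost} $\tau_U(\G,h)$ is the infimum of
$$
\big[G(u,h)-E_U^+(h)\big]+\big[G(u',h)-E_U^-(h)\big]
$$
over the pairs $u\in\cA_U^+$, $u'\in\cA_U^-$ with $u\le u'$ on $\G$. Such pairs are called admissible.
\end{defin}

The cost is nondecreasing in $\G$. It is Lipschitz in $h$, uniformly in $\G$, so the infima over families of sets taken below are measurable.

\begin{lem}\label{cost}
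The contact cost has the following properties.
\begin{enumerate}[\rm(i)]
\item $\tau_U(\G_1\cup\G_2,h)\le\tau_U(\G_1,h)+\tau_U(\G_2,h)$.
\item If $\G\subset U'\subset U$, then $\tau_U(\G,h)\le\tau_{U'}(\G,h)$.
\item If $h\le h'$, then $|\tau_U(\G,h')-\tau_U(\G,h)|\le\Phi_U(h')-\Phi_U(h)$.
\item If $h\le h'$ and $v_U^+(h)\le v_U^-(h')$ on $\G$, then $\tau_U(\G,h)\le\Phi_U(h')-\Phi_U(h)$.
\item If $z+\La_4\subset U$, then $\tau_U(\overline{Q(z)},h)\le C\int_{Q(z)}w_U(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $(u_j,u_j')$ is admissible for $\G_j$, then $(u_1\wedge u_2,u_1'\vee u_2')$ is admissible for the union. By \eqref{lattice}, $G(u_1\wedge u_2,h)\le G(u_1,h)+G(u_2,h)-E_U^+(h)$, and likewise for $u_1'\vee u_2'$.

(ii) Let $u\in\cA_{U'}^+$. Then $u\vee v_U^+\in\cA_{U'}^+$, and $u\wedge v_U^+=v_U^+$ outside $U'$. So \eqref{lattice} in $U'$ gives
\begin{equation}\label{extend}
G(u\wedge v_U^+(h),h,U)-E_U^+(h)\le G(u,h,U')-E_{U'}^+(h).
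\end{equation}
The analogous bound holds for $u'\vee v_U^-$. The pair $(u\wedge v_U^+,u'\vee v_U^-)$ is admissible if $(u,u')$ is.

(iii) For $f\in\cA_U^+\cup\cA_U^-$, \eqref{lattice} gives
\begin{align}
G(f\vee v_U^-(h'),h')&\le G(f,h)+E_U^-(h')-E_U^-(h),\notag\\
G(f\wedge v_U^+(h),h)&\le G(f,h')+E_U^+(h)-E_U^+(h').\label{down}
\end{align}
Apply either operation to both members of an admissible pair. The new pair is admissible, and the two inequalities in (iii) follow.

(iv) The pair $(v_U^+(h),\,v_U^-(h')\wedge v_U^+(h))$ is admissible. Use \eqref{down} with $f=v_U^-(h')$.

(v) Let $\chi$ be a cut-off function equal to $1$ on $\overline{Q(z)}$ and supported in $z+\La_2$. The pair $(v_U^+-\chi w_U,v_U^-)$ is admissible. By the Euler--Lagrange equation its cost is at most $C\|\chi w_U\|_{H^1}^2$. Conclude with Lemma \ref{local}(i) and $w_U\le2M$.
\end{proof}

For a region $S\subset U$, let $\osc_S\Phi_U(h)$ be the oscillation of $\Phi_U$ over all fields that agree with $h$ outside $S$.

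\begin{lem}\label{osc}
Let $S,U'\subset U$ be disjoint regions. Suppose that every path from $S$ to $\R^d\setminus U$ meets the compact set $\G\subset U'$. Then $\osc_S\Phi_U(h)\le\tau_{U'}(\G,h)$.
\end{lem}

\begin{proof}
Let $h_1,h_2$ agree with $h$ outside $S$, and let $(u,u')$ be admissible for $\G$ in $U'$, with cost $t$. Put $u_1=u\wedge v_U^+(h_1)$ and $u_2=u'\vee v_U^-(h_2)$. By \eqref{extend} and its analogue,
$$
G(u_1,h_1,U)+G(u_2,h_2,U)\le E_U^+(h_1)+E_U^-(h_2)+t .
$$
Let $O$ be the union of the components of $\{u_1>u_2\}$ that meet $\R^d\setminus U$. It contains $\R^d\setminus U$. It misses $\G$, and therefore $S$. So exchanging $u_1$ and $u_2$ on $O$ exchanges the boundary values and leaves the left side unchanged. The left side is thus at least $E_U^-(h_1)+E_U^+(h_2)$, which means that $\Phi_U(h_1)-\Phi_U(h_2)\le t$.
\end{proof}

\section{The influence of a single site}

By Lemma \ref{bernoulli} there are $p\in(0,1)$ and $\kappa>0$ for which the random field $h=\theta g$ can be realized as follows. The pairs $(a(z),b(z))\in[-\theta,\theta]^2$ are i.i.d., with $b(z)-a(z)\ge\kappa$. The variables $\upsilon(z)$ are i.i.d., uniform on $[0,1]$ and independent of these pairs. For finitely supported $\phi:\Z^d\to\R$ with $|\phi|\le p_0:=\frac12\min(p,1-p)$, set
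$$
\sigma^\phi(z)=\1\{\upsilon(z)\le p+\phi(z)\},\qquad h^\phi=a+(b-a)\sigma^\phi .
$$
Then $h=h^0$. We write $\sigma=\sigma^0$, and $\BB_S$ for the $\sigma$-algebra generated by $a,b,\upsilon$ at the sites of $S$.

For a function $F$ of the field, $D_zF$ is its increment when the value at $z$ goes from $a(z)$ to $b(z)$. With
$$
\xi(z)=\frac{\sigma(z)-p}{p(1-p)},\qquad Z_\phi=\prod_z\big(1+\phi(z)\xi(z)\big),
$$
we have the elementary identities
\begin{equation}\label{russo}
\begin{gathered}
\E F(h^\phi)=\E[Z_\phi F(h)],\qquad \E[\xi(z)F(h)]=\E D_zF(h),\\
\frac d{ds}\E F(h^{s\phi})=\sum_z\phi(z)\,\E D_zF(h^{s\phi}).
\end{gathered}
\end{equation}
Estimates for $Z_\phi$ are collected in Lemma \ref{density}. Define
$$
m(n)=\E D_0\Phi_{\La_n}(h).
$$
By Lemma \ref{order}, $m$ is nonincreasing. Moreover $\E D_z\Phi_U\le m(n)$ if $z+\La_n\subset U$, and $\E D_z\Phi_U\ge m(n)$ if $z$ belongs to $U\subset z+\La_n$.

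We need three basic estimates. By \eqref{envelope}, some value in $[a(z),b(z)]$ of the field at $z$ gives $\int_{Q(z)}w_U\le D_z\Phi_U/\kappa$. So Lemma \ref{cost}(iii),(v) show that, at every field whose value at $z$ is $a(z)$ or $b(z)$,
\begin{equation}\label{cell}
\tau_U(\overline{Q(z)})\le C\,D_z\Phi_U\qquad\text{if }z+\La_4\subset U .
\end{equation}
Next let $A=\La_{s+r}\setminus\overline{\La_s}$, where $r\ge16$ is a multiple of $4$. Covering $\partial\La_{s+r/2}$ by cells, we get
\begin{equation}\label{annulus}
\E\,\tau_A(\partial\La_{s+r/2})\le C(s+r)^{d-1}m(r/4).
\end{equation}
Finally, multiply $\Phi_U$ by $\sum_{z\in S}\xi(z)$ and condition on the field outside $S$. By \eqref{russo},
\begin{equation}\label{AWineq}
\sum_{z\in S}\E D_z\Phi_U\le C|S|^{1/2}\,\E\osc_S\Phi_U .
\end{equation}
For $d=1$ these estimates and Lemma \ref{osc}, with $S=\La_n$ and $U=\La_{2n}$, give $m(3n)\le Cn^{-1/2}$. This is all we need in that case. In the rest of this section $d=2$, and a \emph{scale} is a power of $2$.

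\begin{thm}\label{super}
Let $d=2$. Then $n^km(n)\to0$ as $n\to\infty$, for every $k$.
\end{thm}

\subsection{Linear response}

\begin{lem}\label{linear}
Given $T\ge1$, $\e>0$ and $N\in\N$, there is $J$ with the following property. For every sufficiently large scale $L$ there is a multiple $j_0\in[N,J]$ of $N$ such that, for each $R=2^{-j}L$ with $j_0\le j\le2j_0$, some lattice translate $B\subset\La_L$ of $\La_R$ satisfies
$$
\E\Big|\E\big[\Phi(h^\phi)-\Phi(h)\,\big|\,\BB_B\big]-\sum_z\phi(z)\,\E D_z\Phi\Big|\le\e R\,m(L/4).
$$
Here $\Phi=\Phi_{\La_{4L}}$, and $\phi$ is any function of constant sign supported in $B$ with $|\phi|\le T/R$.
\end{lem}

\begin{proof}
Write $\bar m=m(L/4)$. For a box $B\subset\La_L$, let $F_B$ be the function of the field in $B$ obtained by averaging $\Phi-\E\Phi$ over the field outside $B$. It is nondecreasing, and $\|F_B\|_\infty\le CL\bar m$ by Lemma \ref{osc} and \eqref{annulus}. The conditional expectation in the statement equals $F_B(h^\phi)-F_B(h)$.

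Let $\mathcal D_j$ be the partition of $\La_L$ into $4^j$ equal boxes, and put $\mathcal V_j=\sum_{B\in\mathcal D_j}\E F_B^2$. For $k>j$, orthogonality gives
$$
\mathcal V_j-\mathcal V_k=\sum_{B\in\mathcal D_j}\E H_B^2,\qquad H_B=F_B-\sum_{B'\in\mathcal D_k,\ B'\subset B}F_{B'} .
$$
So $\mathcal V_j$ is nonincreasing, and $\mathcal V_0\le CL^2\bar m^2$. Fix a large integer $I$. One of the numbers $j_0=5^iN$, $I\le i<2I$, satisfies $\mathcal V_{j_0}-\mathcal V_{5j_0}\le\mathcal V_0/I$. Take $k=5j_0$ and $j_0\le j\le2j_0$. By Markov's inequality some $B\in\mathcal D_j$ satisfies both
\begin{equation}\label{goodbox}
\E H_B^2\le CR^2\bar m^2/I,\qquad \sum_{B'\subset B}\E F_{B'}^2\le CR^2\bar m^2 .
\end{equation}
Since $\|\phi\|_2\le2T$, Lemma \ref{density} gives
\begin{equation}\label{err1}
\E|H_B(h^\phi)-H_B(h)|\le e^{CT^2}I^{-1/2}R\bar m .
\end{equation}

Let $\delta=2^{j-k}$. There are $\delta^{-2}$ boxes $B'\subset B$. For each of them $\phi'=\phi\1_{B'}$ satisfies $\|\phi'\|_2\le2T\delta\le1$, if $I$ is large. The variables $Y_{B'}=F_{B'}(h^\phi)-F_{B'}(h)$ are independent and have the sign of $\phi$. By \eqref{russo}, Lemma \ref{density} and \eqref{goodbox},
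\begin{equation}\label{err2}
\Big|\sum_{B'}\E Y_{B'}-\sum_z\phi(z)\,\E D_z\Phi\Big|\le CT^2\delta^2\sum_{B'}\|F_{B'}\|_2\le CT^2\delta R\bar m .
\end{equation}
For real $x,y$ we have $(x-y)^2\le2\big|x|x|-y|y|\big|$. As $Y_{B'}$ has a fixed sign, H\"older's inequality gives
\begin{align*}
\E Y_{B'}^2&\le2\big|\E\big[(Z_{\phi'}-1)F_{B'}|F_{B'}|\big]\big|\le2\|Z_{\phi'}-1\|_4\,\|F_{B'}^2\|_{4/3}\\
&\le CT\delta\,\|F_{B'}\|_\infty^{1/2}\|F_{B'}\|_2^{3/2}.
\end{align*}
By \eqref{goodbox}, $\sum_{B'}\|F_{B'}\|_2^{3/2}\le C\delta^{-1/2}(R\bar m)^{3/2}$. Hence
\begin{equation}\label{err3}
\operatorname{Var}\Big(\sum_{B'}Y_{B'}\Big)\le CT(2^j\delta)^{1/2}R^2\bar m^2\le CT2^{-j_0/2}R^2\bar m^2 .
\end{equation}
For $I$ large in terms of $T$ and $\e$, the bounds \eqref{err1}--\eqref{err3} prove the claim with $J=5^{2I}N$.
\end{proof}

\begin{cor}\label{power}
For every $\delta>0$ there is a scale $K$ such that $m(Kr)\le\delta m(r)$ for all sufficiently large scales $r$.
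\end{cor}

\begin{proof}
Apply Lemma \ref{linear} with $\e=N=1$, $j=j_0$ and $\phi=(T/R)\1_B$. We have $\sum_z\phi(z)\E D_z\Phi\ge4TR\,m(8L)$, whereas $\E[\Phi(h^\phi)-\Phi(h)]\le\E\osc_B\Phi\le CR\,m(R/4)$. Hence $m(8L)\le(C/T)\,m(2^{-J-2}L)$. Take $T$ large.
\end{proof}

\subsection{Barriers}
Call a scale $r$ \emph{$\alpha$-regular} if $0<m(r/8)\le\alpha\,m(8r)$.

\begin{lem}\label{barrier}
Given $\alpha\ge1$ and $\eta\in(0,1/2]$, there are $q>0$ and a scale $K\ge4$ with the following property. Let $r$ be a sufficiently large $\alpha$-regular scale, and let $\phi=(\eta/r)\1_{\La_{3r}}$. Then, with probability at least $q$, the open set
\begin{equation}\label{barrierset}
\big\{v_{\La_{Kr}}^+(h)<v_{\La_{Kr}}^-(h^\phi)\big\}
\end{equation}
contains a path from $\La_r$ to $\partial\La_{2r}$.
\end{lem}

We call such a path a \emph{barrier}.

\begin{proof}
Put $\bar m=m(r/8)$, $X=\La_r$ and $Y=\La_{3r}\setminus\overline{\La_{2r}}$. We will choose first $T$ large, then $\beta\le\eta$ small and $K$ large, all depending only on $\alpha$ and $\eta$.

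For $s\in[0,1]$ and $|t|\le T$, let $h_{s,t}$ be the field equal to $(1-s)h+sh^{(\beta/r)\1_X}$ on $X$, to $h^{(t/r)\1_Y}$ on $Y$, and to $h$ elsewhere. For a box $U\supset\La_{2r}$ define
$$
\psi_U^\pm(t)=\int_0^1\!\!\int_X(h_{1,0}-h)\,v_U^\pm(h_{s,t})\,dx\,ds,\qquad \gamma_U(t)=\psi_U^+(t)-\psi_U^-(t).
$$
The $\psi_U^\pm$ are nondecreasing in $t$, and $\gamma_U(t)=\Phi_U(h_{1,t})-\Phi_U(h_{0,t})$ by \eqref{envelope}.

Split $\La_{2r}\setminus\overline{\La_r}$ into two annuli of width $r/2$. The contact costs of their middle curves, each computed in its own annulus, are independent. Let $\Theta$ be the smaller one. By Lemma \ref{osc} and \eqref{annulus},
\begin{equation}\label{theta}
\osc_X\Phi_U(h_{0,t})\le\Theta,\qquad \E\Theta^2\le Cr^2\bar m^2 .
\end{equation}
Conditioning on the variables outside $X$, and using \eqref{russo} and Lemma \ref{density}, we obtain
\begin{gather}
\E\gamma_U(t)\le C\beta\,\E\osc_X\Phi_U(h_{0,t}),\label{b1}\\
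\Big|\E\gamma_U(t)-\frac\beta r\sum_{z\in X}\E D_z\Phi_U(h_{0,t})\Big|\le C\beta^2r\bar m .\label{b2}
\end{gather}
Write $\mu=\beta r\bar m/\alpha$.

\emph{Step 1: a large change of the field in $Y$ overrides the boundary condition.}
Let $U_0=\La_{4r}$ and $A=U_0\setminus\overline X$. For $z\in X$ we have $\E D_z\Phi_{U_0}\ge m(8r)\ge\bar m/\alpha$. So \eqref{b2} gives $\E\gamma_{U_0}(0)\ge3\mu$ if $\beta$ is small.

Apply Lemma \ref{osc} in $A$, with the middle curves of the two annuli that form $A\setminus\overline Y$. This gives $\E\osc_Y\Phi_A\le Cr\bar m$. By the last identity in \eqref{russo}, there are deterministic $t_-\in[-T,0]$ and $t_+\in[0,T]$ with
$$
\sum_{z\in Y}\E D_z\Phi_A(h_{0,t_\pm})\le Cr^2\bar m/T .
$$
The $r$ curves $\partial\La_l$, $2r<l\le3r$, are covered by disjoint families of cells of $Y$. Averaging over $l$, and using \eqref{cell} and Lemma \ref{osc}, we get $\E\osc_X\Phi_{U_0}(h_{0,t_\pm})\le Cr\bar m/T$. By \eqref{b1} we can fix $T$, independently of $\beta$, so that $\E\gamma_{U_0}(t_\pm)\le\mu/2$.

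From now on $U=\La_{Kr}$. By monotonicity,
$$
\psi_U^-(t_+)\ge\psi_{U_0}^+(0)-\gamma_{U_0}(t_+),\qquad \psi_U^+(t_-)\le\psi_{U_0}^-(0)+\gamma_{U_0}(t_-).
$$
Therefore
\begin{equation}\label{override}
\E\big[\psi_U^-(t_+)-\psi_U^+(t_-)\big]\ge2\mu .
\end{equation}

\emph{Step 2: a small change suffices with positive probability.}
Let $n=\lceil2T/\eta\rceil$ and $t_i=t_-+i(t_+-t_-)/n$. For $z\in X$ we have $D_z\Phi_U\le D_z\Phi_{\La_{2r}}$, and the latter is independent of $Z=Z_{(t/r)\1_Y}$. By the Cauchy--Schwarz inequality,
$$
\E D_z\Phi_U(h_{0,t})\le\big(\E D_z\Phi_U\big)^{1/2}\big(\E[Z^2D_z\Phi_{\La_{2r}}]\big)^{1/2}\le e^{CT^2}\big(m(Kr/2)\,m(r)\big)^{1/2}.
$$
By \eqref{b2} and Corollary \ref{power}, we can thus fix $\beta$ and $K$ so that $\E\gamma_U(t)\le\mu/n$ for all $|t|\le T$. Put $\Xi_i=\psi_U^-(t_i)-\psi_U^+(t_{i-1})$. Then
$$
\psi_U^-(t_+)-\psi_U^+(t_-)=\sum_{i=1}^n\Xi_i+\sum_{i=1}^{n-1}\gamma_U(t_i),
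$$
so by \eqref{override} some $i$ has $\E\Xi_i\ge\mu/n$. The fields $h_{s,t}$ do not depend on $t$ in $\La_{2r}$. Hence $\Xi_i\le\gamma_{\La_{2r}}(0)\le\Theta$ by Lemma \ref{order}. Now \eqref{theta} and the Cauchy--Schwarz inequality give $\Pr[\Xi_i>0]\ge c\beta^2/(n\alpha)^2$.

\emph{Step 3: the path.}
If $\Xi_i>0$, then for some $s$ the set $\{v_U^-(h_{s,t_i})>v_U^+(h_{s,t_{i-1}})\}$ meets $X$. Its closure lies in $U$, and the two fields differ only on $Y$. By Lemma \ref{local}(iii), each of its components meets $Y$. So it contains a path from $\La_r$ to $\partial\La_{2r}$. Let $\chi=(t_{i-1}/r)\1_Y$. Since $h^\chi\le h_{s,t_{i-1}}$ and $h_{s,t_i}\le h^{\chi+\phi}$, we have $v_U^+(h^\chi)<v_U^-(h^{\chi+\phi})$ on this path.

It remains to remove $\chi$. The pair $(\sigma^\chi(z),\sigma^{\chi+\phi}(z))$ takes three values, with probabilities $p+\chi(z)$, $\phi(z)$ and $1-p-\chi(z)-\phi(z)$. Hence the law of $(\sigma^\chi,\sigma^{\chi+\phi})$ has a density with respect to the law of $(\sigma,\sigma^\phi)$, and the second moment of this density is at most $\prod_z(1+C\chi(z)^2)\le e^{CT^2}$. The Cauchy--Schwarz inequality proves the lemma with $q=ce^{-CT^2}\beta^4/(n\alpha)^4$.
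\end{proof}

\subsection{Paths of small cost}

\begin{prop}\label{route}
Let $\alpha\ge2$, and let $\eta\le1/16$ be a negative power of $2$. Let $L$ be a scale, sufficiently large in terms of $\alpha$ and $\eta$, such that
\begin{equation}\label{record}
0<m(2^{-j}L)\le\alpha^{j+5}m(L)\qquad(0\le j\le\log_2L).
\end{equation}
Then there are distinct lattice points $x,x+V\in\La_L$ with
$$
\E\inf_\G\tau_{\La_{4L}}(\G,h)\le C\eta\,|V|\,m(L),
$$
where $\G$ ranges over the paths in $\La_L$ from $x$ to $x+V$. The constant $C$ does not depend on $\alpha$ or $\eta$.
\end{prop}

\begin{proof}
Write $\Phi$ and $\tau$ for $\Phi_{\La_{4L}}$ and $\tau_{\La_{4L}}$.

\emph{Step 1: constants and scales.}
Take $q$ and $K$ from Lemma \ref{barrier}, applied with $\alpha^{36}$ and $\eta$. Let $n_0$ be the number of pairs $\zeta,\zeta'\in\eta\Z^2$ with $|\zeta|\le1$ and $|\zeta'|=2$, and put $q'=q/n_0$. To each large $\alpha^{36}$-regular scale $r$ we can assign such a pair so that, with probability at least $q'$, there is a barrier whose ends lie within distance $\eta r$ of $r\zeta$ and of $r\zeta'$.

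Choose $k\in\N$, a scale $S\ge K+4$ and a multiple $N$ of $6$ with
$$
(1-q')^k\le\eta,\qquad\sqrt{K/S}\le\eta q',\qquad N\ge12n_0(k+1)\log_2S .
$$
Apply Lemma \ref{linear} with this $N$, with $T=2^N/\eta$, and with $\e=\alpha^{-7}T^{-3}$.

By \eqref{record}, $m(2^{-2j_0}L)\le\alpha^{3j_0}m(2^{-j_0}L)$. So there is $R=2^{-j}L$, with $j_0\le j\le2j_0-N$, such that $m(2^{-N}R)\le\alpha^{3N}m(R)$. Let $B=x_0+\La_R$ be the box given by the lemma. Divide the range from $2^{-N}R$ to $R$ into $N/6$ steps of ratio $64$. On at least half of them $m$ changes by a factor at most $\alpha^{36}$. So this range contains at least $N/12$ scales that are $\alpha^{36}$-regular. By the choice of $N$ we can select $r_1,\dots,r_k$ among them, all with the same pair $(\zeta,\zeta')$, such that
$$
Sr_i\le r_{i+1}\quad(i<k),\qquad Sr_k\le R .
$$
Put $\nu=\zeta'-\zeta$, $V=r_k\nu$ and $\rho=\eta r_1$. Then $1\le|\nu|\le3$ and $\rho\ge R/T$.

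By \eqref{record}, $\e R\,m(L/4)\le T^{-2}\rho\,m(L)$. Also $\E D_z\Phi\le m(L)$ for $z\in B$. So Lemma \ref{linear} gives
\begin{equation}\label{nobias}
\E\big[f\,|\Phi(h^\phi)-\Phi(h)|\big]\le m(L)\big(\|\phi\|_1\,\E f+T^{-2}\rho\big)
\end{equation}
for every $\BB_B$-measurable $f$ with $0\le f\le1$, and every $\phi$ of constant sign supported in $B$ with $|\phi|\le1/\rho$. This is what allows us to choose the path after looking at the field in $B$.

\emph{Step 2: the route.}
For $x\in\rho\Z^2$, consider the barrier event of scale $r_i$ from Step 1, translated by $x-r_i\zeta$. Call it $\cE_i(x)$, and let $\phi_{i,x}$ be the correspondingly translated function $\phi$. Thus $\Pr[\cE_i(x)]\ge q'$ and $\|\phi_{i,x}\|_1=36\eta r_i$. On $\cE_i(x)$ there is a barrier whose ends lie within $\eta r_i$ of $x$ and of $x+r_i\nu$.

We define recursively a route of level $i$ from $x$ to $x+r_i\nu$. It consists of barriers and of edges of the grid $\rho\Z^2$.
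\begin{itemize}
\item If $\cE_i(x)$ occurs, use the barrier. For each $x'\in\{x,x+r_i\nu\}$, add the square $x'+\partial\La_{3\eta r_i}$ and a horizontal segment from $x'$ to this square.
\item If $\cE_i(x)$ fails and $i>1$, use the routes of level $i-1$ that start at the points $x+lr_{i-1}\nu$, $0\le l<r_i/r_{i-1}$.
\item If $\cE_i(x)$ fails and $i=1$, use a fixed shortest grid path from $x$ to $x+r_1\nu$.
\end{itemize}

Let $f_i(x)$ be the fraction of the segment $[x,x+r_i\nu]$ for which the recursion ends with the third alternative. For $i>1$ it is the indicator of $\cE_i(x)^c$ times the average of the variables $f_{i-1}(x+lr_{i-1}\nu)$. Each $f_{i-1}(x')$ depends only on the sites within distance $(K+4)r_{i-1}$ of $x'$, and at least $S$ terms are averaged. So the average has variance at most $CK/S$, and
$$
\E f_i\le(1-q')\,\E f_{i-1}+C\sqrt{K/S}.
$$
Since $\E f_1\le1-q'$, we get $\E f_k\le C\eta$.

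Now take the route of level $k$ from $x_0$ to $x_0+V$. It lies in $B$, and its set of edges $\Pi$ and the set $\mathcal I$ of pairs $(i,x)$ whose barriers it uses are $\BB_B$-measurable. Since $\sum_{(i,x)\in\mathcal I}r_i\le r_k$,
\begin{equation}\label{price}
\E\Big[\rho\,\#\Pi+\sum_{(i,x)\in\mathcal I}\|\phi_{i,x}\|_1\Big]\le C\eta r_k+Cr_k\,\E f_k\le C\eta r_k .
\end{equation}
At most $CT^2$ different edges and pairs $(i,x)$ can ever occur.

\emph{Step 3: its cost.}
Let $y\in\Z^2$ with $|y|\le\rho$. Translate all the edges by $y$, but leave the barriers in place. Each translated square still surrounds one end of its barrier and not the other, so it meets the barrier. The resulting set therefore contains a path in $B$ from $x_0+y$ to $x_0+y+V$. Let $P_y$ be the infimum of $\tau$ over the paths in $\La_L$ between these two points. On the barrier of $(i,x)$ we have $v^+_{\La_{4L}}(h)<v^-_{\La_{4L}}(h^{\phi_{i,x}})$, by Lemma \ref{order}. So Lemma \ref{cost}(i),(iv) give
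\begin{equation}\label{Py}
P_y\le\sum_{e\in\Pi}\tau(e+y,h)+\sum_{(i,x)\in\mathcal I}\big[\Phi(h^{\phi_{i,x}})-\Phi(h)\big].
\end{equation}

For a possible edge $e$, let $X_e$ be the average of $\tau(e+y,\cdot)$ over $y$. Let $Y_e\subset B$ be the translate of $\La_{3\rho}$ centred at an end of $e$, and put $\phi_e=\rho^{-1}\1_{Y_e}$. By \eqref{cell}, $X_e\le(C/\rho)\sum_{z\in Y_e}D_z\Phi$. In view of Lemma \ref{cost}(iii) we may apply Lemma \ref{resample}, which gives
$$
X_e(h)\le C\,\E\big[\Phi(h^{\phi_e})-\Phi(h^{-\phi_e})\,\big|\,a,b,\sigma\big].
$$
The function $f=\Pr[e\in\Pi\,|\,a,b,\sigma]$ is $\BB_B$-measurable. Using \eqref{nobias} for $\pm\phi_e$, we find
$$
\E\big[\1\{e\in\Pi\}X_e\big]\le Cm(L)\big(\rho\,\Pr[e\in\Pi]+T^{-2}\rho\big).
$$
For the second sum in \eqref{Py}, use \eqref{nobias} with $f=\1\{(i,x)\in\mathcal I\}$. Together with \eqref{price}, this shows that the average of $\E P_y$ over $y$ is at most
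$$
Cm(L)(\eta r_k+\rho)\le C\eta\,|V|\,m(L).
$$
Choose $y$ for which $\E P_y$ is at most the average, and take $x=x_0+y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Suppose the claim fails. As $m$ is monotone, $\alpha^im(2^i)$ is then unbounded for some $\alpha\ge2$. So there are arbitrarily large $i$ at which this sequence exceeds all its earlier values. For such $i$ put $L=2^{i-5}$. Then \eqref{record} holds, and
\begin{equation}\label{top}
0<m(L)\le\alpha^5m(32L).
\end{equation}

Fix $\eta$, and take $x$ and $V$ from Proposition \ref{route}. Let $\|\cdot\|$ be the Euclidean norm, so that $\|V\|\le3L$. Choose $n$ with $10L\le n\|V\|\le13L$. The boundary of the square with vertices $n(\pm V\pm V^\perp)$ consists of $8n$ segments. Each is the image of $[x,x+V]$ under a lattice translation, possibly composed with a quarter turn. These maps preserve the law of the field, and they send $\La_{4L}$ into $A=\La_{27L}\setminus\overline{\La_L}$.

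Replace each segment by a path with the same ends in the corresponding image of $\La_L$. This gives a closed curve in $A$ that is homotopic in $A$ to the square, and so surrounds $\La_L$. By Lemma \ref{osc}, Lemma \ref{cost}(i),(ii) and Proposition \ref{route},
$$
\E\osc_{\La_L}\Phi_{\La_{27L}}\le Cn\eta\,|V|\,m(L)\le C\eta L\,m(L).
$$
Now \eqref{AWineq} yields $m(32L)\le C\eta\,m(L)$, with $C$ independent of $\eta$. If $C\eta<\alpha^{-5}$, this contradicts \eqref{top}.
\end{proof}

\section{The infinite volume state}

Again $d\in\{1,2\}$. We first show that where the influence is small, raising the field at one site reverses the order of the extremal minimizers nearby.

\begin{lem}\label{kill}
There is $C_1$ with the following property. Let $K\ge1$, and let $U$ be a box containing $z+\La_{4K}$. Suppose that $h\le h'$ on $U$, $h(z)=a(z)$ and $h'(z)=b(z)$. If $D_z\Phi_U(h)\le e^{-C_1K}$, then $v_U^+(h)\le v_U^-(h')$ on $z+\La_{2K}$.
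\end{lem}

\begin{proof}
By \eqref{envelope}, we can increase $h(z)$ by at most $\kappa/2$ so that the new field $\hat h$ satisfies $\int_{Q(z)}w_U(\hat h)\le(2/\kappa)e^{-C_1K}$. On $z+\La_{2K}$, Lemma \ref{local}(i),(ii) give
$$
v_U^+(h)\le v_U^+(\hat h)\le v_U^-(\hat h)+\tfrac2\kappa e^{(C-C_1)K},\qquad v_U^-(h')\ge v_U^-(\hat h)+\tfrac\kappa2e^{-CK}.
$$
Take $C_1$ large.
\end{proof}

\begin{prop}\label{expo}
We have $\E\int_{Q(0)}w_{\La_n}(h)\le Ce^{-cn}$.
\end{prop}

\begin{proof}
Fix a small $\delta>0$ and a large scale $\ell$. Divide space into the blocks $\ell i+(0,\ell)^d$, indexed by $i\in\Z^d$. To \emph{raise} a box means to change to $1$ one of its sites with $\sigma=0$, chosen uniformly. If there is no such site, nothing is done and we say that the operation fails.

\emph{Step 1: a coupling in one block.}
If $d=1$, put $K=1$ and raise the block once. The \emph{skeleton} of the block is the centre of the changed cell.

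If $d=2$, let $K$ be the smallest scale with $K\ge\lambda\log\ell$, where $\lambda$ is a large constant. Lemma \ref{plant} provides a random curve that starts at the midpoint of the left side and crosses the block, and raises $K$-boxes along it. Perform this operation and its three rotations by multiples of $\pi/2$, one after the other and with independent curves. The \emph{skeleton} is the union of the four curves. Horizontal crossings meet vertical ones, so the skeleton is path-connected and contains the midpoints of the four sides.

In both cases let $\tilde\sigma\ge\sigma$ be the resulting configuration. By Lemma \ref{plant}, its law is within total variation distance $\delta$ of the law of $\sigma$, if $\lambda$ and $\ell$ are large. For $d=2$ the four errors add, because Markov kernels contract total variation. So we can construct $\sigma'$, with exactly the law of $\sigma$, such that $\sigma'=\tilde\sigma$ on the block with probability at least $1-\delta$. Do this independently in all blocks, and independently of $(a,b)$. The field $h'=a+(b-a)\sigma'$ has the law of $h$.

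Call a block \emph{good} if
\begin{enumerate}[(a)]
\item $\sigma'=\tilde\sigma$ on all blocks at index distance at most $1$ from it,
\item no raising operation in it fails, and
\item $D_z\Phi_{z+\La_\ell}(h)\le e^{-C_1K}$ for every site $z$ changed in it.
\end{enumerate}
Otherwise call it \emph{bad}. For $d=2$, (b) fails only if some $K$-box has fewer than four zeros, which has probability at most $C\ell^2e^{-cK^2}$. Condition (c) fails with probability at most $\ell^{2+2C_1\lambda}m(\ell)$, which tends to zero by Theorem \ref{super}. For $d=1$, the block has at least $(1-p)\ell/2$ zeros with probability tending to one, and then each site is chosen with probability at most $C/\ell$. So (b) or (c) fails with probability at most $o(1)+Cm(\ell)$, which also tends to zero.

We fix $\ell$ so that a block is bad with probability at most $10\delta$. Whether a block is good depends only on the blocks within distance $1$ of it.

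Every point of the skeleton of a good block lies in $z+\La_{2K}$ for some changed site $z$. Apply Lemma \ref{kill} in $z+\La_\ell$, and then Lemma \ref{order}. We obtain
\begin{equation}\label{skeleton}
v_U^+(h)\le v_U^-(h'')\qquad\text{on the skeleton of a good block,}
\end{equation}
whenever the box $U$ contains this block and its neighbours, and the field $h''$ equals $h'$ on these blocks.

\emph{Step 2: exploration from the boundary.}
Let $N\ge3$ and $U=\La_{(N+2)\ell}$. Call two indices adjacent if they are at distance $1$, diagonals included. Let $\cK$ consist of all $i$ with $|i|\ge N$, together with all bad indices joined to these by a chain of adjacent bad indices. Define $h''=h'$ on the blocks within distance $2$ of $\cK$, and $h''=h$ on the others.

For each possible value $\cK_0$, the event $\{\cK=\cK_0\}$ depends only on the blocks within distance $2$ of $\cK_0$. On the remaining blocks $h$ and $h'$ have the same law, and they are independent of the former blocks. Hence $h''$ has the law of $h'$, which is the law of $h$.

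The blocks at distance exactly $1$ from $\cK$ are good, and \eqref{skeleton} applies to them. By (a), $h''\ge h$ on every block whose index is not in $\cK$.

Suppose that $\dist(0,\cK)\ge2$. We claim that $v_U^+(h)\le v_U^-(h'')$ on the block $0$. For $d=2$, remove the squares $j+[-1,1]^2$, $j\in\cK$, from the plane, and take the outer boundary of the component of $0$. This is a nearest-neighbour circuit of indices at distance exactly $1$ from $\cK$, and it winds around $0$. It winds around no point of $\cK$, because the union of the open squares is connected and unbounded. Follow the skeletons of these blocks through the midpoints of their common sides. This gives a closed curve $\G$ that separates the block $0$ from all blocks of $\cK$. For $d=1$, the skeletons of the two blocks adjacent to $\cK$ form such a separating set $\G$.

By \eqref{skeleton}, a component $O$ of $\{v_U^+(h)>v_U^-(h'')\}$ that meets the block $0$ misses $\G$. So it misses the blocks of $\cK$. Then $\overline O\subset U$ and $h\le h''$ almost everywhere on $O$, which contradicts Lemma \ref{local}(iii). This proves the claim.

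If $\dist(0,\cK)\le1$, there is a self-avoiding chain of $N-1$ bad indices that starts within distance $1$ of $0$. At least $(N-1)/9$ of them are congruent modulo $3$, and their states are independent. Therefore
$$
\E\int_{Q(0)}w_U(h)=\E\int_{Q(0)}\big(v_U^+(h)-v_U^-(h'')\big)\le2M\cdot9\cdot8^{N}(10\delta)^{(N-1)/9}.
$$
For small $\delta$ this decays exponentially in $N$. Since $w_{\La_n}$ is nonincreasing in $n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $u^*=\lim_nv_{\La_n}^+(\theta g)$. The limit is monotone, and by the interior estimates it holds in $C^1_{\rm loc}$. So $u^*$ is a Lipschitz infinite volume minimizer with $|u^*|\le M$. By Lemma \ref{order}, the boxes $z+\La_n$ give the same limit. Hence $u^*$ is translation covariant.

(i) Both $u^*$ and every minimizer in $\La_{2n}$ lie between $v_{\La_{2n}}^-$ and $v_{\La_{2n}}^+$. So the supremum defining $\delta_n$ is attained at one of these two functions, and
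$$
\tfrac12w_{\La_{2n}}(0)\le\delta_n\le\sup_{\La_n}w_{\La_{2n}}.
$$
For $n\ge4$, Lemmas \ref{order} and \ref{local}(i) bound the right side by $C\sum_{z\in\La_n}\int_{Q(z)}w_{z+\La_n}$. Proposition \ref{expo} gives the bound on $\E[\delta_n]$, and the Borel--Cantelli lemma gives the almost sure bound.

For the lower bound, $w=w_{\La_{2n}}$ satisfies $2\Delta w\le\lambda_0w$ and equals $2M$ on the boundary. With $s=\sqrt{\lambda_0/2}$, the maximum principle gives $w(x)\ge2M\cosh(sx_1)/\cosh(2sn)$. Hence $\delta_n\ge Me^{-2sn}$.

(ii) Let $u$ be an infinite volume minimizer, and suppose that $M<M'<\sup u$. By (H), $\Delta u$ is bounded below by a positive constant on $\{u>M'\}$. For small $\e>0$, the function $u-\e\|x\|^2$ attains its maximum in this open set and is strictly subharmonic there, which is impossible. So $u\le M$, and likewise $u\ge-M$. Thus $u$ is a minimizer in every $\La_{2n}$, and $u=u^*$ whenever $\delta_n\to0$.

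(iii) For $x\in Q(z)$ we have $\E|u^*(x)-v_{z+\La_n}^+(x)|\le Ce^{-cn}$ by (i). Extremal minimizers in disjoint boxes are independent. Take $n=\lfloor|x-y|/4\rfloor$.

(iv) Let $u_n$ minimize over $H^1(\La_n)$. Interpolate between $u_n$ on $\La_{n-2}$ and $u^*$ outside $\La_{n-1}$. The interior gradient bounds and the minimality of $u^*$ give
$$
0\le G(u^*,\theta g,\La_n)-G(u_n,\theta g,\La_n)\le Cn^{d-1}.
$$
As in \cite{DO}, the ergodic theorem applied to $u^*$ concludes the proof.

(v) If $W$ is even, then $v_{\La_n}^+(-h)=-v_{\La_n}^-(h)$. For a symmetric law this gives $\E v_{\La_n}^+(x)=-\E v_{\La_n}^-(x)$. By (i), both expectations tend to $\E u^*(x)$.
\end{proof}

\section{Appendix}

We collect the facts about independent variables used above. The first is the Bernoulli decomposition of \cite{AGKW}.

\begin{lem}\label{bernoulli}
Let $h_0$ be a non-constant random variable with values in $[-\theta,\theta]$. There are $p\in(0,1)$, $\kappa>0$ and a random pair $(a,b)\in[-\theta,\theta]^2$ with $b-a\ge\kappa$, such that $h_0$ has the law of $a+(b-a)\sigma$. Here $\sigma$ is an independent Bernoulli variable of mean $p$.
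\end{lem}

\begin{proof}
Choose $x_0$ strictly between the extreme points of the support, and put $p=\Pr[h_0>x_0]$. Let $H$ be the quantile function of $h_0$, and let $s$ be uniform on $(0,1)$. The pair $a=H((1-p)s)$, $b=H(1-p+ps)$ produces the right law. Both are nondecreasing in $s$, with $a\le x_0<b$, and $a(s_0)<x_0$ for some $s_0$. Take $\kappa=\min\{x_0-a(s_0),\,b(s_0)-x_0\}$.
\end{proof}

\begin{lem}\label{density}
We have $\E Z_\phi^2\le e^{C\|\phi\|_2^2}$. If $\|\phi\|_2\le1$, then
$$
\|Z_\phi-1\|_4\le C\|\phi\|_2,\qquad\Big\|Z_\phi-1-\sum_z\phi(z)\xi(z)\Big\|_2\le C\|\phi\|_2^2 .
$$
\end{lem}

\begin{proof}
Let $x_z=\phi(z)^2/(p(1-p))$. By orthogonality, $\E Z_\phi^2=\prod(1+x_z)$, and the square of the last norm is $\prod(1+x_z)-1-\sum x_z$. Since $\E(1+\phi(z)\xi(z))^4\le1+C\phi(z)^2$, the partial products of $Z_\phi$ are bounded in $L^4$. They form a martingale, and Burkholder's inequality gives the $L^4$ estimate.
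\end{proof}

\begin{lem}\label{resample}
Let $Y$ be a finite set of sites, $0<\e\le p_0$ and $\gamma>0$. Let $X$ and $F$ be functions of the field such that $|X(h_2)-X(h_1)|\le F(h_2)-F(h_1)$ whenever $h_1\le h_2$. Suppose that $X\le\gamma\sum_{z\in Y}D_zF$ at every field with values in $\{a(z),b(z)\}$ at each site $z$. Then
$$
X(h)\le(2+\gamma/\e)\,\E\big[F(h^{\e\1_Y})-F(h^{-\e\1_Y})\,\big|\,a,b,\sigma\big].
$$
\end{lem}

\begin{proof}
Write $\E'$ for the conditional expectation, and $h^\pm=h^{\pm\e\1_Y}$. For $s,t\in[0,\e]$, obtain $h(s,t)$ from $h$ by reversing $\sigma(z)$ at the sites $z\in Y$ with $p-t<\upsilon(z)\le p+s$. Both $h$ and $h(s,t)$ lie between $h^-$ and $h^+$, so
$$
X(h)\le2\big[F(h^+)-F(h^-)\big]+\gamma\sum_{z\in Y}D_zF(h(s,t)).
$$
Given $\sigma$, the sites are reversed independently, zeros with probability $s/(1-p)$ and ones with probability $t/p$. Hence $f(s,t)=\E'F(h(s,t))$ satisfies
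$$
(1-p)\,\partial_sf-p\,\partial_tf=\sum_{z\in Y}\E'D_zF(h(s,t)).
$$
The average of the left side over $[0,\e]^2$ is at most $\e^{-1}\E'[F(h^+)-F(h^-)]$.
\end{proof}

The last lemma adapts the second moment argument of \cite{ACHZ} to the raising operation. Let $K$ and $\ell$ be scales with $\ell/K=n=2^J$, $J\ge1$. Take independent variables $\vartheta_{j,i}$, uniform on $[-1,1]$, and set
$$
y(t)=\frac1{4J}\sum_{j=0}^{J-1}\int_0^t\vartheta_{j,\lfloor s/2^j\rfloor}\,ds,\qquad0\le t\le n .
$$
Since $|y'|\le1/4$, the curve $t\mapsto(Kt,\ell/2+Ky(t))$ crosses the block $(0,\ell)^2$ from left to right. The \emph{boxes along the curve} are the $n$ boxes of side $K$ with lower left corners $(Kt,\ell/2+K\lfloor y(t)\rfloor)$, $t=0,\dots,n-1$. The arc over $[t,t+1]$ lies in $z+\La_{2K}$ for every site $z$ of the $t$-th box.

\begin{lem}\label{plant}
Let $\sigma$ be i.i.d.\ Bernoulli of mean $p$.
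\begin{enumerate}[\rm(i)]
\item Raising a fixed box of $N$ sites produces a law whose density $f$ satisfies $\E(f-1)^2\le C/N$.
\item Let $K\ge\lambda\log\ell$ with $\lambda$ large. Raising all boxes along the random curve changes the law of $\sigma$ by at most $C/\lambda$ in total variation.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At a configuration with $k$ ones, $f=\frac{(1-p)k}{p(N-k+1)}+\1\{k=N\}$. Thus
$$
f-1=\frac{k-p(N+1)}{p(N-k+1)}+\1\{k=N\}.
$$
The event $k\le(1+p)N/2$ contributes at most $C/N$ to $\E(f-1)^2$. Its complement has exponentially small probability, and $f\le CN$.

(ii) Let $\chi\le C/K^2$ be the variance in (i) for a box of side $K$. The density of the new law has second moment $\E(1+\chi)^{\#\mathcal O}$. Here $\mathcal O$ is the set of $t\in\{0,\dots,n-1\}$ with $\lfloor y(t)\rfloor=\lfloor\tilde y(t)\rfloor$, and $\tilde y$ is an independent copy of $y$.

For integers $0\le s<t<n$, the interval $[s,t]$ contains an interval $[i2^j,(i+1)2^j]$ with $0\le j<J$ and $2^j\ge(t-s)/4$. The variable $\vartheta_{j,i}$ does not affect $y$ on $[0,s]$, and it enters $y(t)$ with coefficient $2^j/(4J)$. Therefore
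$$
\Pr\big[t\in\mathcal O\,\big|\,\tilde y,\ y|_{[0,s]}\big]\le8J/(t-s).
$$
The sum of these bounds over $t$ is at most $CJ^2$. Expanding the product and conditioning successively, we get
$$
\E(1+\chi)^{\#\mathcal O}=\sum_{k\ge0}\chi^k\sum_{t_1<\dots<t_k}\Pr[t_1,\dots,t_k\in\mathcal O]\le(1+\chi)\sum_{k\ge0}(C\chi J^2)^k .
$$
As $\chi J^2\le C/\lambda^2$, this is at most $1+C/\lambda^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
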